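\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Groups, monoids and groupoids]{A short proof of the equivalence between minimal Cantor groups,
a class of inverse monoids and a class of Hausdorff \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson proved that three kinds of object determine one another:
countable minimal full groups of homeomorphisms of the Cantor space with clopen supports;
$0$-simplifying fundamental Tarski inverse monoids;
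and second countable, minimal, effective, Hausdorff \'etale groupoids over the Cantor space.
We derive this, and the two theorems from which he obtains it, from one proposition
about inverse monoids that have meets but need not have joins.
Applied to a Boolean inverse $\wedge$-monoid, the proposition gives non-commutative Stone duality.
Applied to the restrictions of the elements of a group to clopen sets, it gives the correspondence with groups.
We assume only classical Stone duality and the first properties of inverse semigroups.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of the Cantor space can be studied as a whole, on a clopen set, or near a point.
These three views lead to groups, to inverse monoids and to \'etale groupoids.
Motivated by work of Matui \cite{Matui12,Matui15}, Lawson \cite{Lawson16} showed that, under suitable hypotheses,
no information is lost in passing from one to another.
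We give a short and self-contained proof of his three main theorems.

Earlier proofs treat the passages separately.
Between monoids and groupoids, \cite{Lawson16} quotes non-commutative Stone duality,
which was proved using ultrafilters in \cite{Lawson10}.
Proofs of the duality using germs are given by Renault \cite[Theorem~A.10]{Renault24} and by Ng and Tian \cite{NT}.
To reach groups, \cite{Lawson16} axiomatizes their supports by means of `armatures'
and builds the required monoid inside a Munn semigroup.
Nyland and Ortega \cite{NO} instead form the groupoid of germs of a group of homeomorphisms,
show that this is functorial, and compare the result with the groupoid from which the group came.
The shortest route we know through the literature combines a germ proof of the duality with \cite{NO}.
It needs two constructions of a groupoid, each with its own reconstruction theorem.

One of each is enough, because the construction needs meets but not joins.
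Any inverse monoid with meets and a Boolean algebra of idempotents covers a unique Hausdorff groupoid
by compact-open local bisections (Proposition~\ref{prop:key}).
The restrictions to clopen sets of the elements of a group $\Gamma$ form such a monoid
precisely when the supports in $\Gamma$ are clopen.
So groups and Boolean inverse $\wedge$-monoids are two inputs to the same proposition,
and the Hausdorff property, effectiveness and uniqueness are each proved once for both.
We never have to check that joins are preserved, or to adjoin joins to a monoid and check the axioms.

The theorems are Lawson's, and our contribution is this arrangement of the proof.
Its ingredients have the following sources.
Germs of inverse semigroup actions are treated in \cite{Paterson,Exel08},
and the recovery of a groupoid from a sufficiently large semigroup of local bisections is due to Exel
\cite[Proposition~5.4]{Exel08}, \cite{Exel10}.
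The link between meets and the Hausdorff property appears in \cite{Lawson10,Steinberg}.
The monoid of restrictions of a group is used in \cite{Lawson16} and by Garrido and Reid \cite{GR},
in both cases as a step towards a completion.
Section~\ref{sec:one} gives direct versions of arguments in \cite[Section~4]{Lawson16},
and the idea of Lemma~\ref{lem:swap} comes from \cite[Section~5.2]{Lawson16}; compare \cite[Section~4]{NO}.

\section{Basic definitions}

Our inverse monoids have a zero $0 \neq 1$.
We write $E(S)$ for the idempotents of $S$ and $\U(S)$ for its group of units,
and put $\dom(s) = s^{-1}s$ and $\ran(s) = ss^{-1}$.
The {\em natural partial order} is given by $s \leq t$ if $s = te$ for some idempotent $e$;
in that case $s = t\dom(s)$.
It is respected by products and inverses.
A regular semigroup is inverse exactly when its idempotents commute.
For these facts, see \cite[Chapter~1]{Lawson98}.

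An {\em inverse $\wedge$-monoid} is one in which any two elements have a meet.
We call it {\em semi-Boolean} if its idempotents form a Boolean algebra.
Elements $s$ and $t$ are {\em compatible} if $s^{-1}t$ and $st^{-1}$ are idempotents.
A {\em Boolean inverse $\wedge$-monoid} is a semi-Boolean one in which compatible pairs have joins
and multiplication distributes over them.
It is a {\em Tarski inverse monoid} if it is countable and $E(S)$ has no atoms.
It is {\em $0$-simplifying} if $\{0\}$ and $S$ are its only ideals closed under compatible joins.
An inverse monoid is {\em fundamental} if only idempotents commute with all idempotents.

A {\em Stone space} is a non-empty compact Hausdorff space with a base of clopen sets.
We use classical Stone duality \cite{GH}: each Boolean algebra is the algebra of clopen subsets of a Stone space,
and each isomorphism between such algebras is induced by a unique homeomorphism.
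The algebra is countable and atomless exactly when the space is a Cantor space.

Let $T$ be semi-Boolean.
Its {\em structure space} $X$ is the Stone space of $E(T)$, and {\em we identify idempotents with clopen subsets of $X$}.
For $s \in T$, the map $e \mapsto s^{-1}es$ is an order isomorphism
from the idempotents below $\ran(s)$ to those below $\dom(s)$.
Hence there is a homeomorphism $x \mapsto s \cdot x$ from $\dom(s)$ onto $\ran(s)$ such that
\begin{equation}\label{eq:action}
s^{-1}es = \{x \in \dom(s) \colon s \cdot x \in e\} \qquad (e \in E(T)).
\end{equation}
Since clopen sets separate points, \eqref{eq:action} determines $s \cdot x$.
It follows that idempotents act as identity maps, that
$\dom(st) = \{x \in \dom(t) \colon t \cdot x \in \dom(s)\}$, and that $(st) \cdot x = s \cdot (t \cdot x)$.
This is the {\em natural action} of $T$.
It is {\em faithful} if distinct elements give distinct partial maps.

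In a groupoid $G$ with set of identities $G_o$, the product $gh$ is defined when $\dom(g) = \ran(h)$.
A topological groupoid is {\em \'etale} if $\dom, \ran \colon G \to G_o$ are local homeomorphisms,
and {\em Boolean} if, in addition, $G_o$ is a Stone space.
A {\em local bisection} is a subset on which $\dom$ and $\ran$ are injective;
it is a {\em bisection} if both map it onto $G_o$.
The set of compact-open local bisections is denoted by $\KB(G)$.
The {\em orbit} of $x \in G_o$ is $\ran(\dom^{-1}(x))$, and $G$ is {\em minimal} if every orbit is dense in $G_o$.
An element $g$ with $\dom(g) = \ran(g)$ is a {\em loop},
and $G$ is {\em effective} if every open set of loops lies in $G_o$.

The {\em support} $\supp(u)$ of a homeomorphism $u$ is the closure of the set of points that it moves.
A group $\Gamma$ of homeomorphisms of a Stone space $X$ is {\em full} if it contains
every homeomorphism that agrees with an element of $\Gamma$ on each part of a finite clopen partition.
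It is a {\em Stone group} if it is full and all its elements have clopen support,
and a {\em Cantor group} if, moreover, it is countable and $X$ is a Cantor space.
It is {\em minimal} if every orbit is dense.
A {\em conjugacy} from $\Gamma$ on $X$ to $\Gamma'$ on $X'$ is a homeomorphism $h \colon X \to X'$ with $h\Gamma h^{-1} = \Gamma'$.

We can now state the three theorems of \cite[Section~2]{Lawson16}, with the sense of each correspondence spelled out.

\begin{theorem}\label{thm:one}
Up to isomorphism, the Tarski inverse monoids are exactly the monoids $\KB(G)$,
where $G$ is a second countable Hausdorff Boolean groupoid and $G_o$ is a Cantor space.
Each isomorphism $\KB(G) \to \KB(G')$ is induced by a unique isomorphism $G \to G'$,
and the units of $\KB(G)$ are the compact-open bisections. Furthermore:
\begin{enumerate}
\item $\KB(G)$ is $0$-simplifying if and only if $G$ is minimal.
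\item $\KB(G)$ is fundamental if and only if $G$ is effective.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two} \mbox{}
\begin{enumerate}
\item The natural action of a fundamental Tarski inverse monoid $S$ makes $\U(S)$ a Cantor group,
and every Cantor group arises in this way.
\item Such a monoid is $0$-simplifying if and only if $\U(S)$ is minimal.
If $S$ and $S'$ are two such $0$-simplifying monoids,
then each conjugacy from $\U(S)$ to $\U(S')$ is induced by a unique isomorphism $S \to S'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
The functors $G \mapsto \KB(G)$ and $S \mapsto \U(S)$ are equivalences between the following categories.
\begin{enumerate}
\item Second countable, minimal, effective, Hausdorff \'etale groupoids whose identities form a Cantor space, with isomorphisms.
\item $0$-simplifying fundamental Tarski inverse monoids, with isomorphisms.
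\item Minimal Cantor groups, with conjugacies.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:three} follows from the other two, which say that these functors are well defined,
full, faithful and essentially surjective.

\section{A dictionary without joins}

From now on, $G$ and $G'$ denote Hausdorff Boolean groupoids, and $X = G_o$.
The first lemma is standard.

\begin{lemma}\label{lem:kb}
The set $\KB(G)$ is a base for $G$, and is a Boolean inverse $\wedge$-monoid under the product of subsets.
Its idempotents are the clopen subsets of $X$, and its units are the compact-open bisections.
Its order is inclusion, its meets are intersections and its compatible joins are unions.
\end{lemma}
\begin{proof}
A continuous section of a local homeomorphism over an open set has open image.
So $X$ is open in $G$, and $\KB(G)$ consists of the images of the continuous sections $\sigma$ of $\dom$,
over clopen sets, for which $\ran\sigma$ is injective.
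These images form a base.
If $A$ and $B$ come from $\sigma$ and $\tau$, then $AB$ comes from $x \mapsto \sigma(\ran\tau(x))\,\tau(x)$.
Also $A^{-1} \in \KB(G)$ and $AA^{-1}A = A$.

If $A^2 = A$ and $g \in A$, write $g = hk$ with $h,k \in A$.
Comparing ranges and domains gives $h = g = k$, so $g \in X$.
Thus the idempotents are the clopen subsets of $X$.
They commute, so $\KB(G)$ is inverse.
The sets $\dom(A)$ and $\ran(A)$ equal $A^{-1}A$ and $AA^{-1}$, which identifies the units.
For an idempotent $e$ we have
\begin{equation}\label{eq:restrict}
Ae = \{g \in A \colon \dom(g) \in e\}, \qquad eA = \{g \in A \colon \ran(g) \in e\},
\end{equation}
so the order is inclusion.
Intersections are compact because $G$ is Hausdorff.
Finally, $A$ and $B$ are compatible exactly when $A \cup B$ is a local bisection, and products distribute over unions.
\end{proof}

\noindent
{\bf Definition.} A {\em covering submonoid} of $\KB(G)$ is an inverse submonoid $T$
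that contains all the idempotents and whose members cover $G$.
\medskip

Such a $T$ is closed downwards in $\KB(G)$, since $B \subseteq A$ implies $B = A\dom(B)$.
It is therefore a base for $G$ and is semi-Boolean, with intersections as meets.
Its structure space is $X$.
The natural action of $A \in T$ is $\dom(g) \mapsto \ran(g)$ for $g \in A$, because this map satisfies \eqref{eq:action}.

\begin{proposition}\label{prop:key} \mbox{}
\begin{enumerate}
\item Every semi-Boolean monoid $T$ is isomorphic to a covering submonoid of some $\KB(G)$.
\item Every isomorphism between covering submonoids of $\KB(G)$ and $\KB(G')$ is induced by a unique isomorphism $G \to G'$.
\item If $T$ is a covering submonoid, every element of $\KB(G)$ is a finite union of members of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Regard a pair $(s,x)$, where $s \in T$ and $x \in \dom(s)$, as an arrow from $x$ to $s \cdot x$.
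These arrows form a category under $(s, t \cdot x)(t,x) = (st,x)$.
Put
$$(s,x) \sim (t,x) \quad \mbox{if} \quad x \in \dom(s \wedge t).$$
Equivalently, $se = te$ for some idempotent $e$ containing $x$.
The second description shows that $\sim$ is an equivalence relation and that related arrows have the same ends.
The first shows that it respects composition, since $(s \wedge s')(t \wedge t') \leq st \wedge s't'$.
The quotient $\G(T)$ is a groupoid, because $(s^{-1}, s \cdot x)(s,x) = (\dom(s),x) \sim (1,x)$.
Write $[s,x]$ for the class of $(s,x)$ and put $V_s = \{[s,x] \colon x \in \dom(s)\}$.
The definitions give
\begin{equation}\label{eq:V}
V_sV_t = V_{st}, \qquad V_s^{-1} = V_{s^{-1}}, \qquad V_s \cap V_t = V_{s \wedge t}.
\end{equation}

Take the sets $V_s$ as a base for a topology.
The basic open subsets of $V_s$ are the sets $V_{se} = \{[s,x] \colon x \in \dom(s) \cap e\}$,
so $[s,x] \mapsto x$ is a homeomorphism from $V_s$ onto $\dom(s)$.
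Hence $V_s$ is compact, the space of identities $V_1$ is the structure space of $T$, and $\dom$ is a local homeomorphism.
By \eqref{eq:V}, inversion is a homeomorphism, so $\ran$ is a local homeomorphism too and $V_s$ is a local bisection.
Multiplication is continuous: if $gh \in V_u$ and $g \in V_s$, then $h \in V_{s^{-1}u}$ and $V_sV_{s^{-1}u} \subseteq V_u$.

The groupoid is Hausdorff.
Indeed, elements with different domains are separated using $\dom$.
If $[s,x] \neq [t,x]$, then $x$ lies in the complement $e$ of $\dom(s \wedge t)$,
and $V_{se}$ and $V_{te}$ are disjoint neighbourhoods of the two elements.

Finally, if $V_s = V_t$, then $s$, $t$ and $s \wedge t$ have the same domain by \eqref{eq:V}, so $s = s \wedge t = t$.
Thus $s \mapsto V_s$ is an isomorphism onto a covering submonoid of $\KB(\G(T))$.

(2) Let $T$ be a covering submonoid of $\KB(G)$, and send $[A,x] \in \G(T)$ to the element of $A$ with domain $x$.
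The sets $A$ and $B$ give the same element exactly when $x \in \dom(A \cap B)$, so this map is well defined and injective.
It is surjective because $T$ covers $G$.
It is a functor by the definition of $AB$, and it takes the base $\{V_A\}$ to the base $T$.
It is therefore an isomorphism $\G(T) \to G$ taking each $V_A$ to $A$.
Since $\G(T)$ is built from the abstract monoid $T$, the required isomorphism exists.
It is unique because the members of $T$ separate the points of $G$.

(3) The elements of $\KB(G)$ are compact and open, and $T$ is a base.
\end{proof}

\begin{corollary}[Non-commutative Stone duality, on objects]\label{cor:duality}
Every Boolean inverse $\wedge$-monoid $S$ is isomorphic to some $\KB(G)$.
\end{corollary}
\begin{proof}
Regard $S$ as a covering submonoid of $\KB(G)$.
Each $A \in \KB(G)$ is a finite union of members of $S$, and these are pairwise compatible since they lie in $A$.
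Now two compatible members of $S$ have an upper bound in $S$, so their union belongs to $S$, which is closed downwards.
By induction, $A \in S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

If $\KB(G)$ is countable then $G$ is second countable, since $\KB(G)$ is a base.
The converse holds because a compact-open set is a finite union of members of any base.
The statements preceding (1) and (2) now follow from Lemma~\ref{lem:kb}, Corollary~\ref{cor:duality},
Proposition~\ref{prop:key}(2) and the classical description of the Cantor space.
The next two propositions prove (1) and (2).

\subsection{The $0$-simplifying case}

\begin{proposition}\label{prop:minimal}
The monoid $\KB(G)$ is $0$-simplifying if and only if $G$ is minimal.
\end{proposition}
\begin{proof}
Let $G$ be minimal, and let $I$ be a non-zero ideal closed under compatible joins.
It contains a non-empty idempotent $e$.
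Each point of $X$ is sent into $e$ by some $A \in \KB(G)$, and so lies in $A^{-1}eA \in I$.
By compactness, the identity $X$ is a finite join of these idempotents, so $I = \KB(G)$.

Conversely, let $O$ be an orbit.
The elements $A$ with $\dom(A) \cap O = \emptyset$ form a proper ideal closed under compatible joins.
If this ideal is zero, then $O$ meets every non-empty clopen set and so is dense.
\end{proof}

\subsection{The fundamental case}

\begin{proposition}\label{prop:effective}
For a covering submonoid $T$ of $\KB(G)$, the following are equivalent.
\begin{enumerate}
\item $G$ is effective.
\item The natural action of $T$ is faithful.
\item $T$ is fundamental.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:restrict}, and since clopen sets separate points,
$A$ commutes with all idempotents exactly when it consists of loops.

(1)$\Rightarrow$(2).
If $A$ and $B$ act alike, then $A^{-1}B$ is an open set of loops and so lies in $X$.
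Thus elements of $A$ and $B$ with the same range are equal.
Since $\ran(A) = \ran(B)$, we get $A = B$.

(2)$\Rightarrow$(3).
If $A$ consists of loops then it acts as $\dom(A)$ does, so $A = \dom(A)$.

(3)$\Rightarrow$(1).
An open set of loops is a union of members of $T$, and each of these is an idempotent.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

By Corollary~\ref{cor:duality} and Proposition~\ref{prop:effective},
we may regard a fundamental Boolean inverse $\wedge$-monoid both as $\KB(G)$, with $G$ effective,
and as a monoid of partial homeomorphisms of $X$.
For a group $\Gamma$ of homeomorphisms or of units,
let $\Gamma^{\downarrow}$ be the set of restrictions $ue$, where $u \in \Gamma$ and $e$ is clopen.
It is an inverse monoid, since $(ue)(vf) = uv\,(v^{-1}ev)f$ and $(ue)^{-1} = u^{-1}(ueu^{-1})$.

\subsection{Fundamental monoids}

\begin{proof}[Proof of Theorem~\ref{thm:two}(1)]
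Let $S = \KB(G)$ be a fundamental Tarski inverse monoid, and let $u$ be a unit.
By faithfulness, $u$ fixes a clopen set $e$ pointwise exactly when $ue = e$, that is, when $e \leq u \wedge 1$.
So $\supp(u)$ is the complement of $u \wedge 1$, and is clopen.
If a homeomorphism agrees with a unit $u_i$ on each part $e_i$ of a finite clopen partition,
then it is given by the compact-open bisection $\bigcup_i u_ie_i$.
Hence $\U(S)$ is full, and so is a Cantor group.

Conversely, let $\Gamma$ be a Cantor group.
The idempotents of $\Gamma^{\downarrow}$ are the identity maps of the clopen sets, and its order is restriction.
The largest open set on which $u,v \in \Gamma$ agree is the clopen complement $k$ of $\supp(v^{-1}u)$,
so $ue$ and $vf$ have the meet $uefk$.
Thus $\Gamma^{\downarrow}$ is semi-Boolean.
Its given action satisfies \eqref{eq:action}, so is the natural action, which is therefore faithful.

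By Propositions~\ref{prop:key}(1) and~\ref{prop:effective},
$\Gamma^{\downarrow}$ is a covering submonoid of some $S = \KB(G)$ with $G$ effective, and $S$ is fundamental.
By Proposition~\ref{prop:key}(3), each element of $S$ is a finite union of members of the countable set $\Gamma^{\downarrow}$.
It follows that $S$ is a Tarski inverse monoid.
It also follows that each unit agrees with elements of $\Gamma$ on the members of a finite clopen cover,
which we may refine to a partition.
By fullness, $\U(S) = \Gamma$.
\end{proof}

\subsection{$0$-simplifying fundamental monoids}

\begin{lemma}\label{lem:swap}
Let $\Gamma = \U(\KB(G))$. Then $\Gamma$ and $G$ have the same orbits in $X$.
If no orbit is a single point, then $\Gamma^{\downarrow}$ is a covering submonoid of $\KB(G)$.
\end{lemma}
\begin{proof}
If $g$ is not a loop, choose $A \in \KB(G)$ containing $g$ and so small that $\dom(A)$ and $\ran(A)$ are disjoint.
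Then $g$ belongs to the unit
$$A \cup A^{-1} \cup \bigl(X \setminus (\dom(A) \cup \ran(A))\bigr).$$
This proves the first assertion.
If $g$ is a loop at $x$ and the orbit of $x$ has another point, choose $k$ with $\dom(k) = x \neq \ran(k)$.
Neither factor of $g = k^{-1}(kg)$ is a loop, so $g$ belongs to a product of two units.
This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
Write $S = \KB(G)$ and $\Gamma = \U(S)$.
By Proposition~\ref{prop:minimal} and Lemma~\ref{lem:swap}, $S$ is $0$-simplifying exactly when $\Gamma$ is minimal.
In that case no orbit is a single point, so $\Gamma^{\downarrow}$ is a covering submonoid.

Let $S' = \KB(G')$ be a second such monoid, with group of units $\Gamma'$, and let $h$ be a conjugacy from $\Gamma$ to $\Gamma'$.
Conjugation by $h$ is an isomorphism $\Gamma^{\downarrow} \to (\Gamma')^{\downarrow}$.
By Proposition~\ref{prop:key}(2), it is induced by an isomorphism $G \to G'$, and so extends to an isomorphism $S \to S'$.
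This sends each idempotent $e$ to $h(e)$, so it induces $h$.
Any isomorphism inducing $h$ intertwines the natural actions.
These are faithful, so it must be $s \mapsto hsh^{-1}$.
\end{proof}

\begin{remarks} \mbox{}
{\em
\begin{enumerate}
\item Countability is part of the definition of a Cantor group in \cite{Lawson16},
although it is not repeated in the third theorem there.
It cannot be dropped from the groups alone:
the piecewise translations of the $2$-adic integers form an uncountable minimal Stone group.
Our proofs use countability only to transfer it from one structure to another.
They therefore also give the equivalence between minimal Stone groups,
$0$-simplifying fundamental Boolean inverse $\wedge$-monoids and minimal effective Hausdorff Boolean groupoids,
over arbitrary Stone spaces with at least two points.

\item As in the proof in \cite{Lawson16}, a Cantor group is taken together with its action.
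A separate theorem of Matui \cite[Theorem~3.10]{Matui15} says that two groupoids as in Theorem~\ref{thm:three}(1)
are isomorphic whenever their groups of compact-open bisections are isomorphic as abstract groups.
With Theorem~\ref{thm:three}, it shows that abstractly isomorphic minimal Cantor groups are conjugate.
That theorem is quoted in \cite{Lawson16} as a supplement, and we have not used it.
\end{enumerate}
}
\end{remarks}

\end{document}
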